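\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Scaling Law for a Moving Polymer]{A Short Proof of the Scaling Law for a Moving Polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymer, effective radius, stochastic heat equation, local time.}
\subjclass[2020]{Primary, 60H15; Secondary, 82D60.}

\begin{abstract}
Mueller and Neuman showed that a moving, weakly self-avoiding polymer of
intrinsic length $J$ at inverse temperature $\beta$ has effective radius
about $\beta^{1/3}J^{5/3}$, up to logarithmic factors, when
$\beta J^{7/2}$ is large. We give a short and elementary proof of their
theorem. The proof also removes the logarithms: for all $\beta,J>0$ the
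radius has exact order $\max\{J^{1/2},\beta^{1/3}J^{5/3}\}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A polymer chain cannot pass twice through the same point, and this
constraint makes it swell. The physical theory is described in Doi and
Edwards \cite{DE86}, and the mathematical theory in den Hollander
\cite{dH09}. Most rigorous results deal with a chain in equilibrium. In
one dimension the size of such a chain is proportional to its length, see
Bolthausen \cite{Bol90} and Greven and den Hollander \cite{GdH93}.

Mueller and Neuman \cite{MN22} introduced a model in which the chain moves
according to a stochastic heat equation and is penalized for its
self-intersections at every instant. They found that a chain of length $J$
then stretches to a radius of about $J^{5/3}$. Their proof was adapted to
a damped wave equation by Pan \cite{Pan23} and to a discrete heat equation
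by J.~Chen \cite{Che25}. All three papers add a drift along the first
nonconstant eigenfunction of the Laplacian, pass to a stationary solution,
and estimate the resulting integrals or sums case by case. Related
arguments for models without a time variable appear in \cite{MN23} and in
Chen, Kuzgun, Mueller and Xia \cite{CKMX23}.

The purpose of this paper is to prove the theorem of \cite{MN22} in a
simpler way. A different drift reduces the main estimate to one Gamma
integral. It also gives upper and lower bounds of the same order, which to
our knowledge are new for this model.

\subsection{Setup}

The model is that of \cite{MN22}. Fix $J,\beta>0$ and a continuous
function $u_0$ on $[0,J]$. Let $\dot W$ be a space-time white noise under
the probability $P$, with expectation $E$, and consider
\begin{equation*}
\partial_tu=\partial_x^2u+\dot W,\qquad u(0,\cdot)=u_0,\qquad
\partial_xu(t,0)=\partial_xu(t,J)=0.
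\end{equation*}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product
and norm of $L^2[0,J]$. The Neumann heat kernel is
\begin{equation}\label{eq:kernel}
G_t(x,y)=\sum_{n\ge0}e^{-\lambda_nt}\varphi_n(x)\varphi_n(y),
\qquad \lambda_n=\frac{\pi^2n^2}{J^2},
\end{equation}
where $\varphi_0=J^{-1/2}$ and $\varphi_n(x)=\sqrt{2/J}\cos(n\pi x/J)$ for
$n\ge1$. Put $G_tf(x)=\langle G_t(x,\cdot),f\rangle$. By the solution we
mean the continuous version of
\begin{equation}\label{eq:mild}
u(t,x)=G_tu_0(x)+\int_0^t\int_0^JG_{t-s}(x,y)\,W(dy\,ds),
\end{equation}
see Chapter 3 of Walsh \cite{Wal86}.

The occupation measure of a continuous function $w$ on $[0,J]$ is the image
of Lebesgue measure under $w$. Let $V(w)=\int_{\mathbf R}\ell(y)^2dy$ if
this measure has a density $\ell$, the local time of $w$, and let
$V(w)=\infty$ otherwise. By Plancherel's theorem, in either case
\begin{equation}\label{eq:plancherel}
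V(w)=\frac1{2\pi}\int_{\mathbf R}
 \bigg|\int_0^Je^{i\xi w(x)}dx\bigg|^2d\xi .
\end{equation}
In particular $V$ is measurable. Define
\begin{equation}\label{eq:Q}
\begin{gathered}
V_t=V(u(t,\cdot)),\qquad H_T=\int_0^TV_t\,dt,\\
Z_T=E\big[e^{-\beta H_T}\big],\qquad
Q_T(A)=\frac1{Z_T}E\big[e^{-\beta H_T}\mathbf 1_A\big].
\end{gathered}
\end{equation}
We will see in Section \ref{sec:partition} that $H_T$ is almost surely
finite, so $Z_T>0$. With $\bar u(t)=J^{-1}\int_0^Ju(t,x)dx$, the effective
radius is
\begin{equation*}
R(T,J)=\bigg[\frac1{TJ}\int_0^T\int_0^J
 \big(u(t,x)-\bar u(t)\big)^2dx\,dt\bigg]^{1/2}.
\end{equation*}

\subsection{Statement of the main result}

Let $h(\beta,J)=\max\{1,\log(\beta J^{7/2})\}$. The following is Theorem
1.1 of \cite{MN22}.

\begin{theorem}[Mueller and Neuman]\label{th:MN}
There exist $\varepsilon_0,K_0,K_1>0$, independent of $\beta$ and $J$,
with the following properties.

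(i) If $J>0$ and $\beta\ge eJ^{-7/2}$, then
\begin{equation*}
\lim_{T\to\infty}Q_T\bigg[\frac{\varepsilon_0\beta^{1/3}J^{5/3}}{h(\beta,J)}
 \le R(T,J)\le K_0h(\beta,J)^{1/2}\beta^{1/3}J^{5/3}\bigg]=1.
\end{equation*}

(ii) If $J\ge1$ and $0<\beta<eJ^{-7/2}$, then
\begin{equation*}
\lim_{T\to\infty}Q_T\Big[\varepsilon_0\beta^{1/3}J^{5/3}
 \le R(T,J)\le K_1J^{5/3}\Big]=1.
\end{equation*}
\end{theorem}

We prove a stronger statement, which covers both cases at once. Set
\begin{equation*}
\rho=\max\big\{J^{1/2},\,\beta^{1/3}J^{5/3}\big\}.
\end{equation*}

\begin{theorem}\label{th:main}
For all $\beta,J>0$ and every continuous $u_0$,
\begin{equation*}
\lim_{T\to\infty}Q_T\Big[\frac{\rho}{100}\le R(T,J)\le\rho\Big]=1.
\end{equation*}
\end{theorem}

Theorem \ref{th:MN} follows with $\varepsilon_0=1/100$, $K_0=1$ and
$K_1=e^{1/3}$. Indeed, $\beta^{1/3}J^{5/3}=(\beta J^{7/2})^{1/3}J^{1/2}$.
So in case (i) we have $\rho=\beta^{1/3}J^{5/3}$, while $h\ge1$. In case
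(ii) we have
$\beta^{1/3}J^{5/3}\le\rho\le e^{1/3}J^{1/2}\le e^{1/3}J^{5/3}$.

\begin{remark}
Remark 1.2 of \cite{MN22} points out that the two bounds in (ii) do not
match in $\beta$. Theorem \ref{th:main} closes this gap: in that regime the
radius has order $J^{1/2}$, uniformly in $\beta$.
\end{remark}

\subsection{Outline of the proof}

We keep the general plan of \cite{MN22}, which goes back to \cite{Bol90}:
bound the denominator in \eqref{eq:Q} from below by a change of measure,
and bound the numerator from above. All estimates are expressed in terms of
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\beta J^2}{\rho}
 =\min\big\{\beta J^{3/2},\,\beta^{2/3}J^{1/3}\big\}\le\frac{\rho^2}{J^3},
\end{equation}
where the inequality holds because $\rho^3\ge\beta J^5$. We show that
\begin{enumerate}
\item $Z_T\ge e^{-14\kappa T-o(T)}$, in Section \ref{sec:partition};
\item $\beta H_T\ge(14+\frac1{16})\kappa T$ whenever $R(T,J)<\rho/100$, in
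Section \ref{sec:small};
\item $P(R(T,J)>\rho)=O(e^{-40\kappa T})$, in Section \ref{sec:large}.
\end{enumerate}

The simplification has three sources. First, we push the polymer toward a
profile whose slope is concave and has an integrable reciprocal. This
removes the case analysis together with the logarithm. Second, Parseval's
identity gives the variance of the increments at every time $t$. This
replaces the trigonometric estimates and the pinned stationary string of
\cite{MN22}, and lets us work with the given initial condition throughout.
Third, one application of It\^o's formula replaces the large deviation
principle for the Ornstein--Uhlenbeck process. We do not need to rescale to
$J=1$, and we use no result from \cite{MN22}.

\section{Lower bound on the partition function}
\label{sec:partition}

The aim of this section is the following estimate.

\begin{prop}\label{prop:partition}
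For all $\beta,J>0$,
\begin{equation*}
\liminf_{T\to\infty}\frac1T\log Z_T\ge-14\kappa.
\end{equation*}
\end{prop}

We first state three short lemmas, whose proofs are in Section
\ref{sec:lemmas}. Write
\begin{equation*}
p(s,z)=\frac1{\sqrt{2\pi s}}\exp\Big(-\frac{z^2}{2s}\Big)
\end{equation*}
for the centered normal density with variance $s$, and let
$\sigma_t^2(x,y)$ be the variance of $u(t,x)-u(t,y)$ under $P$. The first
lemma quantifies the well-known fact that $u(t,\cdot)$ resembles a Brownian
motion (see \cite{Fun83,Wal86}).

\begin{lemma}\label{lem:variance}
For $t>0$ and $x,y\in[0,J]$,
\begin{equation*}
\big(1-e^{-2\lambda_1t}\big)\frac{|x-y|}2\le\sigma_t^2(x,y)\le\frac{|x-y|}2.
\end{equation*}
\end{lemma}

The second lemma is the usual formula for the mean self-intersection local
time, compare Lemma 2.5 of \cite{MN22}. We will prove it by the Fourier
method of Berman \cite{Ber69}.

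\begin{lemma}\label{lem:mean}
Let $w$ be a continuous Gaussian process on $[0,J]$ such that $w(x)-w(y)$
has mean $\mu(x,y)$ and variance $\sigma^2(x,y)$. If $1/\sigma$ is
integrable on $[0,J]^2$, then
\begin{equation*}
E[V(w)]=\int_0^J\int_0^Jp\big(\sigma^2(x,y),\mu(x,y)\big)\,dx\,dy.
\end{equation*}
\end{lemma}

For a continuous function $g$ on $[0,J]$, define
\begin{equation}\label{eq:Phi}
\Phi(g)=\int_0^J\int_0^Jp\bigg(\frac{|x-y|}2,\ \int_x^yg(z)dz\bigg)dx\,dy.
\end{equation}
The third lemma guides our choice of drift.

\begin{lemma}\label{lem:concave}
If $g$ is continuous and concave on $[0,J]$ and positive on $(0,J)$, then
\begin{equation*}
\Phi(g)\le4\int_0^J\frac{dx}{g(x)}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
Let $g$ be absolutely continuous on $[0,J]$, with $g'\in L^2[0,J]$ and
$g(0)=g(J)=0$. We will show that
\begin{equation}\label{eq:variational}
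\liminf_{T\to\infty}\frac1T\log Z_T\ge-\frac12\|g'\|^2-\beta\Phi(g),
\end{equation}
and then choose $g$.

\medskip
\textbf{Step 1: the change of measure.}
Put $m(x)=\int_0^xg(z)dz$ and $f=-g'$. Since $g$ and $\varphi_n'$ vanish at
$0$ and $J$, two integrations by parts give
$\langle f,\varphi_n\rangle=\lambda_n\langle m,\varphi_n\rangle$ for all
$n\ge0$. By \eqref{eq:kernel} this means that $G_sf=-\partial_sG_sm$ for
$s>0$, and therefore
\begin{equation}\label{eq:shift}
\int_0^tG_sf\,ds=m-G_tm.
\end{equation}
The Cameron--Martin theorem (see \cite[Theorem 5.1]{Daw78}) states that
under the probability $\hat P$ given by
\begin{equation*}
\frac{d\hat P}{dP}
=\exp\bigg(\int_0^T\int_0^Jf(x)\,W(dx\,dt)-\frac T2\|f\|^2\bigg),
\end{equation*}
$\hat W(dx\,dt)=W(dx\,dt)-f(x)dx\,dt$ is a white noise on
$[0,T]\times[0,J]$. Writing $\hat E$ for expectation under $\hat P$, we have
\begin{equation*}
Z_T=\hat E\exp\bigg(-\beta H_T-\int_0^T\int_0^Jf(x)\,\hat W(dx\,dt)
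 -\frac T2\|f\|^2\bigg).
\end{equation*}
The stochastic integral has mean zero, so Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\frac1T\log Z_T\ge-\frac12\|g'\|^2-\frac\beta T\int_0^T\hat E[V_t]\,dt.
\end{equation}

\medskip
\textbf{Step 2: the limit $T\to\infty$.}
By \eqref{eq:mild} and \eqref{eq:shift}, for $0<t\le T$,
\begin{equation*}
u(t,x)=m(x)+G_t(u_0-m)(x)+\int_0^t\int_0^JG_{t-s}(x,y)\,\hat W(dy\,ds).
\end{equation*}
Thus $u(t,\cdot)$ is Gaussian under $\hat P$, and $u(t,x)-u(t,y)$ has
variance $\sigma_t^2(x,y)$ and mean
\begin{equation*}
\mu_t(x,y)=m(x)-m(y)+G_t(u_0-m)(x)-G_t(u_0-m)(y).
\end{equation*}
Lemmas \ref{lem:variance} and \ref{lem:mean} give $\hat E[V_t]=v(t)$, where
\begin{equation*}
v(t):=\int_0^J\int_0^Jp\big(\sigma_t^2(x,y),\mu_t(x,y)\big)\,dx\,dy
\end{equation*}
does not depend on $T$. By Lemma \ref{lem:variance} the integrand is at most
\begin{equation}\label{eq:dominate}
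\big(1-e^{-2\lambda_1t}\big)^{-1/2}\big(\pi|x-y|\big)^{-1/2}.
\end{equation}
The second factor is integrable on $[0,J]^2$. The first decreases in $t$
and is $O(t^{-1/2})$ as $t\downarrow0$. Hence $v$ is integrable on every
interval $[0,T]$. In particular, taking $g=0$ shows that $E[H_T]<\infty$.

As $t\to\infty$, $G_t(u_0-m)$ converges to a constant by \eqref{eq:kernel},
so $\mu_t(x,y)\to m(x)-m(y)$. Also $\sigma_t^2(x,y)\to|x-y|/2$ by Lemma
\ref{lem:variance}. Dominated convergence, using \eqref{eq:dominate} at
$t=1$, gives $v(t)\to\Phi(g)$. Therefore
$T^{-1}\int_0^Tv(t)dt\to\Phi(g)$, and \eqref{eq:variational} follows from
\eqref{eq:jensen}.

\medskip
\textbf{Step 3: the choice of $g$.}
Let $d(x)=\min\{x,J-x\}$ and take
\begin{equation*}
g(x)=2\beta^{1/3}d(x)^{2/3}.
\end{equation*}
This function is concave and absolutely continuous, and vanishes only at
$0$ and $J$. Almost everywhere,
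\begin{equation*}
\frac12(g')^2=\frac89\beta^{2/3}d^{-2/3},\qquad
\frac{4\beta}g=2\beta^{2/3}d^{-2/3}.
\end{equation*}
Since $\int_0^Jd(x)^{-2/3}dx=6(J/2)^{1/3}<4.8\,J^{1/3}$, we have
$g'\in L^2[0,J]$, and Lemma \ref{lem:concave} gives
\begin{equation*}
\frac12\|g'\|^2+\beta\Phi(g)\le\frac{26}9\cdot4.8\,\beta^{2/3}J^{1/3}
\le14\beta^{2/3}J^{1/3}.
\end{equation*}
We may also take $g=0$, for which
$\beta\Phi(0)=\frac8{3\sqrt\pi}\beta J^{3/2}\le14\beta J^{3/2}$. By
\eqref{eq:kappa}, the better of these two choices in
\eqref{eq:variational} proves the proposition.
\end{proof}

\begin{remark}
The drift in \cite{MN22} corresponds to $g(x)=a\sin(\pi x/J)$, for which
$\int1/g$ diverges logarithmically at the endpoints. This is the origin of
the factor $h(\beta,J)$. For $g=d^\alpha$, both $\int(g')^2$ and $\int1/g$
are finite when $1/2<\alpha<1$, and $\alpha=2/3$ makes the two integrands
proportional.
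\end{remark}

\section{Small distance tail estimate}
\label{sec:small}

We next rule out a small radius. The argument is the one used in Section 3
of \cite{MN22}, in the form it takes in \cite{CKMX23}, applied to $t$ and
$x$ together.

\begin{prop}\label{prop:small}
For all $\beta,J>0$,
\begin{equation*}
\limsup_{T\to\infty}\frac1T\log Q_T\big(R(T,J)<\rho/100\big)
\le-\frac\kappa{16}.
\end{equation*}
\end{prop}

\begin{proof}
Let $r=\rho/100$ and suppose that $R(T,J)<r$. Let $a(t)$ be the Lebesgue
measure of $\{x\in[0,J]:|u(t,x)-\bar u(t)|\le2r\}$. By Chebyshev's
inequality,
\begin{equation*}
\int_0^T\big(J-a(t)\big)dt\le\frac{TJ\,R(T,J)^2}{4r^2}\le\frac{TJ}4.
\end{equation*}
If $V_t<\infty$, then $a(t)$ is the integral of the local time of
$u(t,\cdot)$ over an interval of length $4r$. So $a(t)\le(4rV_t)^{1/2}$ by
the Cauchy--Schwarz inequality, and this is trivially true if $V_t=\infty$.
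Using Cauchy--Schwarz once more,
\begin{equation*}
\frac34TJ\le\int_0^Ta(t)dt\le(4rTH_T)^{1/2}.
\end{equation*}
It follows that
\begin{equation*}
\beta H_T\ge\frac{9\beta TJ^2}{64r}=\Big(14+\frac1{16}\Big)\kappa T.
\end{equation*}
Hence $Q_T(R(T,J)<r)\le Z_T^{-1}e^{-(14+1/16)\kappa T}$, and Proposition
\ref{prop:partition} completes the proof.
\end{proof}

\section{Large distance tail estimate}
\label{sec:large}

It remains to rule out a large radius.

\begin{prop}\label{prop:large}
For all $\beta,J>0$,
\begin{equation*}
\limsup_{T\to\infty}\frac1T\log Q_T\big(R(T,J)>\rho\big)\le-26\kappa.
\end{equation*}
\end{prop}

\begin{proof}
As in \cite{MN22}, we expand $u$ in eigenfunctions. By \eqref{eq:kernel}
and \eqref{eq:mild}, $X^{(n)}_t=\langle u(t,\cdot),\varphi_n\rangle$ solves
\begin{equation*}
dX^{(n)}_t=-\lambda_nX^{(n)}_tdt+dB^{(n)}_t,\qquad
X^{(n)}_0=c_n:=\langle u_0,\varphi_n\rangle,
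\end{equation*}
where $B^{(n)}_t=\int_0^t\int_0^J\varphi_n(x)W(dx\,ds)$ are independent
standard Brownian motions. The variables
$S_n=\int_0^T(X^{(n)}_t)^2dt$ are therefore independent, and Parseval's
identity gives
\begin{equation}\label{eq:parseval}
TJ\,R(T,J)^2=\sum_{n\ge1}S_n.
\end{equation}

We bound an exponential moment of $S_n$ by a classical device for quadratic
functionals (compare \cite{LS01}). Fix $n\ge1$ and let
$M_n=\int_0^TX^{(n)}_tdB^{(n)}_t$. By It\^o's formula,
\begin{equation*}
0\le\big(X^{(n)}_T\big)^2=c_n^2+T-2\lambda_nS_n+2M_n.
\end{equation*}
Put $\theta_n=\lambda_1^2/\lambda_n=\lambda_1/n^2$. Multiplying by
$\theta_n/2$, we get
$\lambda_1^2S_n\le\frac{\theta_n}2(c_n^2+T)+\theta_nM_n$. Since
$\theta_n\le\lambda_1$, this implies
\begin{equation*}
\frac{\lambda_1^2}2S_n\le\frac{\theta_n}2(c_n^2+T)
 +\Big(\theta_nM_n-\frac{\theta_n^2}2S_n\Big).
\end{equation*}
The exponential of the last term is the value at time $T$ of a positive
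local martingale started at $1$, so its expectation is at most $1$. Thus
\begin{equation*}
E\exp\Big(\frac{\lambda_1^2}2S_n\Big)
\le\exp\Big(\frac{\theta_n}2(c_n^2+T)\Big).
\end{equation*}
Now take the product over $n\ge1$. We have
$\sum\theta_nc_n^2\le\lambda_1\|u_0\|^2$ and $\sum\theta_n=\pi^4/(6J^2)$.
By independence, monotone convergence and \eqref{eq:parseval},
\begin{equation*}
E\exp\Big(\frac{\pi^4T}{2J^3}R(T,J)^2\Big)
\le C\exp\Big(\frac{\pi^4T}{12J^2}\Big),
\qquad C=e^{\lambda_1\|u_0\|^2/2}.
\end{equation*}
Markov's inequality, the bound $J\le\rho^2$ and \eqref{eq:kappa} give
\begin{equation*}
P\big(R(T,J)>\rho\big)
\le C\exp\Big(-\frac{5\pi^4}{12}\cdot\frac{\rho^2T}{J^3}\Big)
\le Ce^{-40\kappa T}.
\end{equation*}
Since $H_T\ge0$, we have $Q_T(A)\le P(A)/Z_T$ for every event $A$. The
result now follows from Proposition \ref{prop:partition}.
\end{proof}

Propositions \ref{prop:small} and \ref{prop:large} together prove Theorem
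\ref{th:main}, and hence Theorem \ref{th:MN}.

\section{Proofs of Lemmas \ref{lem:variance}--\ref{lem:concave}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:variance}]
We may assume that $x<y$. By \eqref{eq:kernel} and \eqref{eq:mild},
\begin{align*}
\sigma_t^2(x,y)&=\int_0^t\big\|G_s(x,\cdot)-G_s(y,\cdot)\big\|^2ds\\
&=\frac12\sum_{n\ge1}\big(1-e^{-2\lambda_nt}\big)
 \frac{(\varphi_n(x)-\varphi_n(y))^2}{\lambda_n}.
\end{align*}
The functions
$-\lambda_n^{-1/2}\varphi_n'(z)=\sqrt{2/J}\sin(n\pi z/J)$, $n\ge1$, form an
orthonormal basis of $L^2[0,J]$. Parseval's identity for
$\mathbf 1_{[x,y]}$ in this basis reads
\begin{equation*}
\sum_{n\ge1}\frac{(\varphi_n(x)-\varphi_n(y))^2}{\lambda_n}=y-x.
\end{equation*}
The lemma follows because
$1-e^{-2\lambda_1t}\le1-e^{-2\lambda_nt}\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Take expectations in \eqref{eq:plancherel} and expand the square to get
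\begin{equation*}
E[V(w)]=\frac1{2\pi}\int_{\mathbf R}\int_0^J\int_0^J
 e^{i\xi\mu(x,y)-\xi^2\sigma^2(x,y)/2}\,dx\,dy\,d\xi.
\end{equation*}
The triple integral converges absolutely, since $1/\sigma$ is integrable.
So we may integrate in $\xi$ first, and Fourier inversion gives the stated
formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
For $x<y$, concavity and $g\ge0$ give
\begin{equation*}
\int_x^yg(z)dz\ge(y-x)\frac{g(x)+g(y)}2\ge(y-x)\frac{g(x)}2.
\end{equation*}
The integrand in \eqref{eq:Phi} is symmetric in $x$ and $y$. Restricting to
$x<y$ and setting $s=y-x$, we obtain
\begin{equation*}
\Phi(g)\le2\int_0^J\int_0^\infty\frac{e^{-g(x)^2s/4}}{\sqrt{\pi s}}\,ds\,dx
=4\int_0^J\frac{dx}{g(x)}.\qedhere
\end{equation*}
\end{proof}

\end{document}
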